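\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\ep{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Oo{{\mathcal O}}
\newcommand\Pp{{\mathcal P}}
\newcommand\Ss{{\mathcal S}}
\newcommand\Ii{{\mathcal I}}
\newcommand\Vv{{\mathcal V}}
\newcommand\Nn{{\mathcal N}}
\newcommand\Ee{{\mathcal E}}
\newcommand\Gg{{\mathcal G}}
\newcommand\Xx{{\mathcal X}}
\newcommand\hh{{\mathfrak h}}

\begin{document}

\title[Stable and generic blowup]{Stable and generic blowup for the Schr\"odinger equation with a nonlinear source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
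\[ iu_t+\Delta u=\lambda|u|^\alpha u \]
on $\R^N$, $N\ge1$, for $0<\alpha<\frac4N$, $\Im\lambda>0$ and $\Re\lambda\ge0$. We prove that blowup in finite time occurs for an open and dense set of initial values, in $L^2$ as well as in $H^1$. For $\alpha\le\frac2N$, we give explicit oscillating initial values all of whose nonzero multiples blow up, and we find the asymptotics of the blowup time. Both results follow from the existence of a blowup regime, with an explicit profile, which is stable under $L^2$ perturbations. Stability is proved by iterating a rescaling, in which the solution is split into a nonvanishing profile, a smooth remainder and a rough remainder.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases} iu_t+\Delta u=\lambda|u|^\alpha u\\ u(0)=u_0\end{cases}
\end{equation}
on $\R^N$, $N\ge1$, under the assumptions
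\begin{equation}\label{hyp}
0<\alpha<\frac4N,\qquad \Im\lambda>0,\qquad \Re\lambda\ge0 .
\end{equation}
Each $u_0\in L^2(\R^N)$ gives a unique maximal solution $u\in C([0,\Tma),L^2)$ which belongs to the Strichartz spaces locally in time. It depends continuously on $u_0$, it stays in $H^1$ if $u_0\in H^1$, and $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow\Tma$ if $\Tma<\infty$. See~\cite{Ts,Ca}. Since $\Im\lambda>0$, the nonlinearity creates mass, and the question is whether dispersion can prevent blowup.

The power $\alpha=\frac2N$ separates short range from long range nonlinearities. Cazenave and Naumkin considered initial values $e^{ib|x|^2/4}v_0$, where $v_0$ is smooth and does not vanish and $b$ is large. They proved scattering for $\alpha>\frac2N$ and every complex $\lambda$ in~\cite{CN1}, and modified scattering for $\alpha=\frac2N$ and $\Im\lambda\le0$ in~\cite{CN2}. (For recent work on long range scattering, see~\cite{KaMi,GO,SW}.) They left the case $\Im\lambda>0$ open, see~\cite[Remark~1.4]{CN2}.

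For $\Im\lambda>0$ and $\alpha<\frac2N$, a nonzero $H^1$ solution cannot be both global and bounded in $H^1$, by~\cite{CCDW}. That argument does not tell which of the two properties fails. Solutions that do blow up in finite time were constructed in~\cite{CMZ,CHM,KM}, and in~\cite{Ki} with small initial values for $N=1$. They are obtained by solving the equation backwards from a prescribed singularity, so their initial values are not explicit and their stability is not known. For small initial values, lower bounds on $\Tma$ were proved in~\cite{Su,SSY}. To our knowledge, no open set of initial values leading to finite time blowup on $\R^N$ has been found before.

We show that blowup is stable and generic, and that it occurs for initial values of the type considered in~\cite{CN2}. Some notation is needed first. Set
\begin{equation}\label{mu}
\gamma=\frac{\Re\lambda}{\Im\lambda},\qquad \mu=\frac{1-i\gamma}{\alpha},
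\end{equation}
and, for $0<\tau<1$,
\begin{equation}\label{hh}
\hh(\tau)=
\begin{cases}
\dfrac{\alpha}{4(\alpha+2)\gamma}\,|\log\tau|^{-1} & \gamma>0\\[3mm]
\dfrac{\alpha}{4\sqrt{N\alpha(2\alpha+3)+4(\alpha+1)^2}}\,|\log\tau|^{-\frac12} & \gamma=0 .
\end{cases}
\end{equation}
Consider the initial values for which $T=\Tma$ is finite and, for some $x_*\in\R^N$,
\begin{equation}\label{asy}
\inf_{\vartheta\in\R}\frac{\|u(t)-e^{i\vartheta}\mathcal U(t)\|_{L^2}}{\|\mathcal U(t)\|_{L^2}}\longrightarrow0\quad\text{as }t\uparrow T,
\end{equation}
where
\[
\mathcal U(t,x)=(\alpha\Im\lambda)^{-\frac1\alpha}\bigl(T-t+\hh(T-t)|x-x_*|^2\bigr)^{-\mu}.
\]
We denote by $\Oo$ the \emph{interior in $L^2(\R^N)$} of this set of initial values.

\begin{thm}\label{T1}
Assume~\eqref{hyp} and let $\sigma\ge0$. The set $\Oo\cap H^\sigma$ is not empty, and its closure in $H^\sigma(\R^N)$ contains every $u_0\in H^\sigma$ for which $\Tma=\infty$. Consequently, $\Tma<\infty$ for all $u_0$ in an open and dense subset of $H^\sigma(\R^N)$.
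\end{thm}

For the second result, let $n>\max\{\frac N2+1,\frac N{2\alpha}\}$ be an integer and $\langle x\rangle=(1+|x|^2)^{1/2}$. We consider $v_0\in C^\infty(\R^N)$ such that
\begin{equation}\label{v1}
\inf_{x}\langle x\rangle^n|v_0(x)|>0,\qquad \sup_x\langle x\rangle^{n+l}|\nabla^lv_0(x)|<\infty\quad(l\ge0)
\end{equation}
and
\begin{equation}\label{v2}
|v_0|\text{ attains its maximum at only one point, where its Hessian is invertible.}
\end{equation}

\begin{thm}\label{T2}
Assume~\eqref{hyp}, \eqref{v1}, \eqref{v2}, and let $u_0=\kappa e^{i\frac{b|x|^2}4}v_0$ with $\kappa>0$.
\begin{enumerate}[{\rm(i)}]
\item If $\alpha\le\frac2N$, there is $b_0>0$ such that $u_0\in\Oo$ for all $b\ge b_0$ and all $\kappa>0$. Moreover,
\begin{equation}\label{life}
\alpha\,\Im\lambda\,\|u_0\|_{L^\infty}^\alpha\int_0^{\Tma}(1+bt)^{-\frac{N\alpha}2}dt\longrightarrow1
\end{equation}
as $b\to\infty$, uniformly in $\kappa>0$.
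\item If $b=0$, then $u_0\in\Oo$ for all large $\kappa$, and~\eqref{life} holds as $\kappa\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
We add a few comments on these statements.
\begin{enumerate}[{\rm(i)}]
\item No symmetry is assumed, and the perturbations allowed in $\Oo$ need only be small in $L^2$. The model equation $iu_t+\Delta u=i|u|^\alpha u$ is included.
\item In Theorem~\ref{T2}~(i) the amplitude $\kappa$ is arbitrarily small. For $\alpha>\frac2N$, $\kappa$ fixed and $b$ large, the same initial values give global solutions by~\cite[Theorem~1.3]{CN1}. Thus $\frac2N$ is the Fujita exponent for this class, and it belongs to the blowup range. At $\alpha=\frac2N$, formula~\eqref{life} reads
\[ \log(1+b\Tma)\sim\frac{Nb}{2\,\Im\lambda\,\|u_0\|_{L^\infty}^{2/N}} . \]
\item Stable blowup with a logarithmic correction is known for the heat equation~\cite{BK,MZ} and for the complex Ginzburg--Landau equation~\cite{MaZ}. The power $|\log\tau|^{-1/2}$ appears in a critical case of the latter~\cite{NZ}. Those proofs use parabolic smoothing. For $\gamma>0$, the constant in~\eqref{hh} is the formal limit of the one in~\cite{MaZ} as the diffusion tends to zero.
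\end{enumerate}
\end{rem}

\begin{rem}
The following questions are not settled here.
\begin{enumerate}[{\rm(i)}]
\item We do not prove that \emph{every} nonzero solution blows up when $\alpha\le\frac2N$. Also, the perturbations used for Theorem~\ref{T1} are placed far from the origin, so we do not obtain density in weighted spaces.
\item The case $\Re\lambda<0$ is not covered. The sign of $\Re\lambda$ matters only in~\eqref{inv} below, which suggests that the regime~\eqref{asy} has no counterpart in that case.
\end{enumerate}
\end{rem}

We now outline the proofs. Multiplying $u$ by a constant, we assume from now on that $\Im\lambda=\frac1\alpha$. Equation~\eqref{NLS} is then the case $\rho\equiv1$ of
\begin{equation}\label{NLS2}
v_t=i\rho(t)\Delta v+\mu F(v),\qquad F(v)=|v|^\alpha v .
\end{equation}
Other positive functions $\rho$ arise from the pseudo-conformal transformation. After a change of time, the local theory recalled above applies to~\eqref{NLS2}. Without the Laplacian, \eqref{NLS2} has the solutions $(w(x)-t)^{-\mu}e^{i\psi(x)}$. Near a nondegenerate minimum of $w$, the relative size of the Laplacian is measured by a matrix $H$, which is essentially the Hessian of $w$. We follow the solution until its maximum has grown by a large fixed factor, rescale, and start again, as in the renormalization approach of~\cite{BK}. A computation shows that $H$ decreases at each step when $\Re\lambda\ge0$.

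The difficulty is that the equation does not regularize and that $F$ is not smooth at zero. As in~\cite{CN1,CN2}, we differentiate $F$ only at a function that does not vanish. This function is an approximate solution, and the remainder has two parts. The smooth part is contracted by the rescaling in a high Sobolev norm, a mechanism used for instance in~\cite{MRRS}, and its low frequencies near the maximum are moved into the approximate solution. The rough part is contracted in $L^2$ because $\alpha<\frac4N$. Its high frequencies are not amplified, since they leave the region where the solution is large too quickly.

Section~\ref{sLIN} contains the linear estimates, and Section~\ref{sPRO} the construction of the approximate solutions. One rescaling step is carried out in Section~\ref{sSTEP} and iterated in Section~\ref{sASY}. Theorems~\ref{T1} and~\ref{T2} are deduced in Section~\ref{sFIN}.

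\section{Estimates for the linear Schr\"odinger equation}\label{sLIN}

In Sections~\ref{sLIN}--\ref{sASY}, we fix $\Lambda\ge2$ and $a$ such that
\begin{equation}\label{aa}
\max\Bigl\{\frac12,\frac{N\alpha}2\Bigr\}<a<2 .
\end{equation}
We set
\[ p=\frac1\alpha,\qquad d=p-\frac N4>0,\qquad \beta=(1+\alpha)|\mu|>1,\qquad \bar\alpha=\min\{\alpha,1\}, \]
and we fix integers $m,k_2,k_1,k$, in this order, such that
\begin{equation}\label{ints}
m\ge4\beta,\quad \bar\alpha(k_2-5)\ge4m+9,\quad k_1=k_2+4m+1,\quad k=20(k_1+1)+5 .
\end{equation}
There are two small parameters $\theta$ and $\ep$, and $\ep$ is chosen after $\theta$. Constants $C_0$ depend only on the quantities fixed so far. Constants $C$, and those implicit in $O(\cdot)$, may also depend on $\theta$.

We write $B_r=\{|y|\le r\}$ and $\|g\|_{C^l(\Omega)}=\max_{j\le l}\sup_\Omega|\nabla^jg|$, where $|\nabla^jg|$ is the norm of a multilinear form. We omit $\Omega$ if $\Omega=\R^N$, and $C^l_b$ is the corresponding Banach space.

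In rescaled variables, \eqref{NLS2} will take the form
\begin{equation}\label{NLS3}
U_s=i\varrho(s)\Delta_HU+\mu F(U),\qquad \Delta_H=\sum_{j,l}H_{jl}\partial_{y_j}\partial_{y_l}.
\end{equation}
Here $H$ is a symmetric matrix with largest eigenvalue $h$, and $\varrho\in C([0,1])$. We assume
\begin{equation}\label{A}
H\ge\frac h\Lambda I,\qquad 0<h\le\ep\le1,\qquad \ep^2\le h\varrho(s)\le h .
\end{equation}
Let
\[ \Ss(s,s')=\exp\Bigl(i\Bigl(\int_{s'}^s\varrho\Bigr)\Delta_H\Bigr),\qquad \Ii g(s)=\int_0^s\Ss(s,s')g(s')\,ds' , \]
and let $P$ be the Fourier projection onto $\{|\xi|\le\ep^{-4}\}$. On an interval $[0,s_0]\subset[0,1]$ we use the spaces
\[ X=L^\infty_sL^2_y\cap L^q_{s,y},\qquad X'=L^1_sL^2_y+L^{q'}_{s,y},\qquad q=2+\tfrac4N . \]

\begin{prop}\label{pLIN}
If~\eqref{A} holds, then
\begin{gather}
\|\Ss(\cdot,0)\varphi\|_X+\|\Ii g\|_X\le C_0\ep^{-2}(\|\varphi\|_{L^2}+\|g\|_{X'}),\label{str}\\
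\|\Ii(1-P)g\|_{L^\infty_sL^2_y}\le C_0\ep\,\|\langle y\rangle^ag\|_{L^2_{s,y}} .\label{smo}
\end{gather}
\end{prop}

\begin{proof}
In the variables $t=h\int_0^s\varrho$ and $x=(H/h)^{-1/2}y$, $\Ss$ becomes the free group. The distortion of $y\mapsto x$ is bounded in terms of $\Lambda$, and $\ep^2\le\frac{dt}{ds}\le1$. Hence~\eqref{str} follows from Strichartz's estimates~\cite{Ca}. Since $a>\frac12$, we have the local smoothing estimate (see~\cite{KPV})
\[ \|\langle x\rangle^{-a}e^{it\Delta}\varphi\|_{L^2(\R\times\R^N)}\le C_0\|\varphi\|_{\dot H^{-1/2}} . \]
It gives $\|\langle y\rangle^{-a}\Ss(\cdot,s)(1-P)\varphi\|_{L^2((0,1)\times\R^N)}\le C_0\ep^{-1}\ep^2\|\varphi\|_{L^2}$ for every $s$, and~\eqref{smo} follows by duality.
\end{proof}

\section{Profiles and approximate solutions}\label{sPRO}

For $K\ge3$, let $\Pp_K$ be the set of pairs $(w,\psi)$ of real functions of class $C^k$ on $\R^N$ such that
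\begin{gather*}
w(0)=1,\quad\nabla w(0)=0,\quad\nabla^2w(0)=2I,\quad\psi(0)=0,\\
w\ge1+K^{-1}\min\{|y|^2,|y|^a\},\qquad|\nabla^lw|\le Kw,\quad|\nabla^l\psi|\le K\quad(1\le l\le k).
\end{gather*}
Then $w^{-\mu}e^{i\psi}\in L^2$, since $ap>\frac N2$. We will use the identity, valid for $|g|<1$,
\begin{equation}\label{absorb}
\begin{gathered}
W^{-\mu}e^{i\Psi}(1+g)=\widetilde W^{-\mu}e^{i\widetilde\Psi},\\
\widetilde W=W|1+g|^{-\alpha},\qquad\widetilde\Psi=\Psi+\arg(1+g)+\gamma\log|1+g| .
\end{gathered}
\end{equation}
Our first lemma describes the rescaling.

\begin{lem}\label{zoom}
Let $K\ge3$. There is $\theta_K>0$ such that for each $0<\theta\le\theta_K$ there is $\iota>0$ with the following property. Let $(w,\psi)\in\Pp_K$, let $A=(A_1,A_2)$ be real valued with $\|A\|_{C^k}\le\iota$, and set
\begin{equation}\label{tilde}
\widetilde w=w-1+\theta+wA_1,\qquad\widetilde\psi=\psi+A_2 .
\end{equation}
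Then $\widetilde w$ has a critical point $y_*$ such that, with $\theta'=\widetilde w(y_*)$ and $M=\frac12\nabla^2\widetilde w(y_*)$,
\begin{equation}\label{crit}
|y_*|\le|\nabla\widetilde w(0)|,\qquad|y_*|+|\theta'-\theta|+|M-I|\le C_K\|A_1\|_{C^2}.
\end{equation}
Moreover $(w',\psi')\in\Pp_3$, where
\begin{equation}\label{prime}
\Xi(y)=y_*+\sqrt{\theta'}M^{-\frac12}y,\qquad w'=\frac{\widetilde w\circ\Xi}{\theta'},\qquad\psi'=\widetilde\psi\circ\Xi-\widetilde\psi(y_*).
\end{equation}
\end{lem}

\begin{proof}
The constants $c_K,C_K$ below do not depend on $\theta$. On $B_1$ we have $w\le e^K$, so the derivatives of $w$ are bounded by $Ke^K$. Choose $r=r(K)\le1$ such that $|\nabla^2w-2I|\le\frac14$ on $B_r$. For small $\iota$, we have $|\nabla^2\widetilde w-2I|\le\frac12$ on $B_r$ and $|\nabla\widetilde w(0)|<r$. Thus $y\cdot\nabla\widetilde w(y)\ge|y|^2-|y||\nabla\widetilde w(0)|$ on $B_r$. The minimum of $\widetilde w$ on $B_r$ is therefore attained at an interior point $y_*$, and~\eqref{crit} follows.

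The pair $(w',\psi')$ satisfies the conditions at $y=0$ by construction, and $|\nabla^l\psi'|\le C_K\sqrt\theta$ for $1\le l\le k$. On the convex set $\Xi^{-1}(B_r)$ we have $I\le\nabla^2w'\le3I$. Hence, on this set,
\[ w'\ge1+\tfrac12|y|^2,\qquad|\nabla w'|\le3|y|\le3w',\qquad|\nabla^lw'|\le C_K\sqrt\theta\quad(3\le l\le k). \]
Outside $B_r$ we have $w-1\ge c_Kw$ and $w\ge c_K|y|^a$, so that $\widetilde w\ge\frac12c_Kw$ and $|\nabla^l\widetilde w|\le C_K\widetilde w$. If $\Xi(y)\notin B_r$, then $|y|\ge1$ and $|\Xi(y)|\ge\frac12\sqrt\theta|y|$, so that
\[ |\nabla^lw'|\le C_K\sqrt\theta\,w'\quad(1\le l\le k),\qquad w'\ge c_K\theta^{\frac a2-1}|y|^a . \]
Since $a<2$, we conclude by taking $\theta_K$ small.
\end{proof}

The leading terms of the approximate solution near $y=0$ will be
\begin{equation}\label{W0}
W_0=1-s+|y|^2,\qquad\Psi_0=p(1+\gamma^2)\Bigl(2\tr H\,\log W_0+4(p+1)\frac{Hy\cdot y}{W_0}\Bigr).
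\end{equation}
We set $\psi_H=\Psi_0(0,\cdot)$ and, for $(w,\psi)\in\Pp_3$,
\[ E_1=\max_{3\le l\le k}\sup_{B_1}|\nabla^lw|,\qquad E_2=\max_{1\le l\le k}\sup_{B_1}|\nabla^l(\psi-\psi_H)| . \]
These numbers are at most $C_0$. By Taylor's formula, they bound the norms in $C^k(B_1)$ of $w-1-|y|^2$ and of $\psi-\psi_H$, respectively. We will refer to the conditions
\begin{align}
&E_1\le h^{\frac12},\qquad E_2\le h^{\frac12},\qquad\varrho\ge1-h^3,\label{C1}\\
&E_1\le h^{\frac12},\qquad E_2\le h^{\frac54},\qquad\varrho\ge1-h^3.\label{C2}
\end{align}
Finally, let $\delta=\gamma+h$ and
\begin{equation}\label{Gam}
\begin{gathered}
\Gamma(H)=(c_0\gamma+c_1\tr H)H+c_2H^2,\\
c_0=\frac{4(\alpha+2)}\alpha,\quad c_1=\frac{8(1+\gamma^2)(2\alpha+3)}\alpha,\quad c_2=\frac{32(1+\gamma^2)(\alpha+1)^2}{\alpha^2}.
\end{gathered}
\end{equation}

\begin{prop}\label{pAPP}
Let $0<\theta<1$ and $(w,\psi)\in\Pp_3$, and assume~\eqref{A} with $\ep$ sufficiently small. There is a real valued $A=(A_1,A_2)\in C^1([0,1-\theta],C^k_b)$ with $A(0)=0$ such that
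\[ W=w-s+wA_1,\quad\Psi=\psi+A_2,\quad Z=W^{-\mu}e^{i\Psi},\quad\Ee=Z_s-i\varrho\Delta_HZ-\mu F(Z) \]
satisfy, for $0\le s\le1-\theta$,
\begin{equation}\label{app1}
\|A\|_{C^k}\le Ch^{\frac9{10}},\quad\|A\|_{C^2}\le Ch,\quad W\ge\tfrac12(w-s),\quad\|\Ee\|_{L^2}\le C\ep^{k_1+1}.
\end{equation}
If~\eqref{C1} holds, then
\begin{equation}\label{app2}
\|\Psi-\Psi_0-(\psi-\psi_H)\|_{C^k(B_{1/2})}\le Ch^{\frac75}.
\end{equation}
If~\eqref{C2} holds, then at $s=1-\theta$
\begin{equation}\label{app3}
\|wA_1\|_{C^3(B_{1/2})}\le C\delta h,\qquad\bigl|\tfrac12\nabla^2(wA_1)(0)+|\log\theta|\,\Gamma(H)\bigr|\le C\delta h^{\frac54}.
\end{equation}
\end{prop}

\begin{proof}
Given $A$, set
\[ Q=\varrho\,\frac{\Delta_HZ}Z,\qquad G_1=\alpha W\,\Im Q,\qquad G_2=\Re\bigl((1+i\gamma)Q\bigr). \]
Since $|Z|^\alpha=1/W$ and $-\mu G_1/W+iG_2=iQ$, we have
\begin{equation}\label{res}
\Ee=Z\Bigl[-\mu\frac wW\Bigl(\partial_sA_1-\frac{G_1}w\Bigr)+i(\partial_sA_2-G_2)\Bigr].
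\end{equation}
Moreover $Q=\varrho(\Delta_H\Phi+H\nabla\Phi\cdot\nabla\Phi)$, where
\[ \Phi=-\mu\log w-\mu\log(1-s/w+A_1)+i(\psi+A_2). \]
Here $1-s/w\ge\theta$, the function $1/w$ is bounded in $C^k_b$, and $\nabla\log w$, $\nabla\psi$ are bounded in $C^{k-1}_b$. Hence the map $A\mapsto G(s,A)=(G_1/w,G_2)$ is Lipschitz from the ball $\{\|A\|_{C^k}\le\frac\theta2\}$ to $C^{k-2}_b$. It is continuous in $s$, and $\|G\|_{C^{k-2}}\le Ch$ on this ball.

We compensate for the loss of two derivatives by smoothing. Take a real kernel in $C^\infty_c(B_1)$ with integral $1$ and vanishing moments of orders $1,\dots,k$. Let $S$ be the convolution with this kernel, rescaled to the length $h^{1/20}$. Then
\begin{equation}\label{moll}
\|Sg\|_{C^k}\le C_0h^{-\frac1{10}}\|g\|_{C^{k-2}},\qquad\|g-Sg\|_{C^j}\le C_0h^{\frac l{20}}\|g\|_{C^{j+l}}\quad(0\le j,l\le k).
\end{equation}
The same bounds hold with $B_{1/2}$ on the left and $B_1$ on the right. We define $A$ by the ordinary differential equation in $C^k_b$
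\[ \partial_sA=SG(s,A),\qquad A(0)=0 . \]
As long as $A$ stays in the above ball, $\|\partial_sA\|_{C^k}\le Ch^{9/10}$ and $\|\partial_sA\|_{C^2}\le Ch$. So, for small $\ep$, $A$ exists on $[0,1-\theta]$ and the first three bounds in~\eqref{app1} hold. By~\eqref{moll} with $l=k-5$,
\begin{equation}\label{cons}
\|\partial_sA-G\|_{C^3}\le Ch^{k_1+1}.
\end{equation}
Since $|Z|\le C\langle y\rangle^{-ap}$, \eqref{res} gives the bound on $\Ee$.

Assume~\eqref{C1}. Then $W-W_0$ and $\Psi$ are $O(h^{1/2})$ in $C^k(B_1)$. Therefore, in $C^{k-2}(B_1)$,
\[ Q=\frac{\Delta_H(W_0^{-\mu})}{W_0^{-\mu}}+O(h^{\frac32})=-\frac{2\mu\tr H}{W_0}+4\mu(\mu+1)\frac{Hy\cdot y}{W_0^2}+O(h^{\frac32}). \]
As $(1+i\gamma)\mu=p(1+\gamma^2)$, this gives $G_2=\partial_s\Psi_0+O(h^{3/2})$. All the derivatives of $\partial_s\Psi_0$ are $O(h)$, so~\eqref{moll} yields $\partial_sA_2=\partial_s\Psi_0+O(h^{7/5})$ in $C^k(B_{1/2})$. Integrating in $s$, we obtain~\eqref{app2}.

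Assume now~\eqref{C2}. We have $G_1=\varrho\,\Gg(W,\phi)$, where $\phi=\gamma p\log W+\Psi$ is the phase of $Z$ and
\[ \Gg(W,\phi)=\alpha W\Delta_H\phi-2H\nabla W\cdot\nabla\phi . \]
Let $\phi_0=\gamma p\log W_0+\Psi_0$. In $C^k(B_{1/2})$ we have $\phi_0=O(\delta)$ and, by~\eqref{app2},
\[ \phi-\phi_0=O(\gamma h^{\frac12}+h^{\frac54})=O(\delta h^{\frac14}). \]
Together with~\eqref{cons}, this shows that
\begin{equation}\label{wA}
\partial_s(wA_1)=\Gg(W_0,\phi_0)+O(\delta h^{\frac54})=O(\delta h)\quad\text{in }C^3(B_{1/2}).
\end{equation}
A direct calculation gives
\begin{align*}
\Gg(W_0,\log W_0)&=2\alpha\tr H-4(\alpha+2)\frac{Hy\cdot y}{W_0},\\
\Gg\Bigl(W_0,\frac{Hy\cdot y}{W_0}\Bigr)&=2\alpha\tr(H^2)-\frac{2\alpha(\tr H)Hy\cdot y+8(\alpha+1)|Hy|^2}{W_0}\\
&\quad+8(\alpha+1)\frac{(Hy\cdot y)^2}{W_0^2}.
\end{align*}
Hence the quadratic part of $\Gg(W_0,\phi_0)$ at $y=0$ is $-(1-s)^{-1}\Gamma(H)y\cdot y$. Integrating~\eqref{wA} over $(0,1-\theta)$, we obtain~\eqref{app3}.
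\end{proof}

\section{One rescaling step for~\eqref{NLS3}}\label{sSTEP}

We consider initial values of the form
\begin{equation}\label{dec}
U(0)=w^{-\mu}e^{i\psi}+r_1+r_2,\qquad(w,\psi)\in\Pp_3 .
\end{equation}
Given $0<\eta<1$, we measure the remainder by
\[ [r_1,r_2]_\ep=\max\Bigl\{\frac{\|r_1\|_{L^2}}{\ep^{k_1}},\ \frac{\|r_2\|_{\dot H^m}}{\ep^{k_2}},\ \frac{\|r_2\|_{L^2}}{\eta\,\ep^{k_2}},\ \frac{\|r_2\|_{L^2(B_1)}}{\eta^2\ep^{k_2}}\Bigr\}. \]

\begin{prop}\label{pSTEP}
There exist $\theta,\eta,\ep_*\in(0,\frac14)$ with the following property. Assume~\eqref{A} with $\ep\le\ep_*$, and~\eqref{dec} with $[r_1,r_2]_\ep\le1$. Then the solution $U$ of~\eqref{NLS3} exists on $[0,1-\theta]$, and $\|U(s)-Z(s)\|_{L^2}\le\ep$ there, with $Z$ given by Proposition~$\ref{pAPP}$. Furthermore, there is $\widetilde A$ with $\|\widetilde A\|_{C^k}\le Ch^{9/10}$ such that the objects which Lemma~$\ref{zoom}$ associates with $(w,\psi)$ and $\widetilde A$ satisfy
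\begin{equation}\label{new}
(\theta')^{\mu}e^{-i\widetilde\psi(y_*)}\,U(1-\theta)\circ\Xi=(w')^{-\mu}e^{i\psi'}+r_1'+r_2',\qquad[r_1',r_2']_\ep\le\tfrac14 .
\end{equation}
Set $H'=\varrho(1-\theta)M^{1/2}HM^{1/2}$, and let $E_1',E_2'$ correspond to $w',\psi',H'$. Then
\begin{gather}
|y_*|+|\theta'-\theta|+|M-I|\le Ch,\qquad\theta'\le\tfrac12,\label{st1}\\
E_1'\le\tfrac14E_1+Ch^{\frac9{10}},\qquad E_2'\le\tfrac14E_2+Ch^{\frac9{10}},\label{st2}\\
E_2'\le\tfrac14E_2+Ch^{\frac75}\quad\text{if~\eqref{C1} holds,}\label{st3}\\
M=I-|\log\theta|\,\Gamma(H)+O(\delta h^{\frac54})\quad\text{if~\eqref{C2} holds.}\label{st4}
\end{gather}
\end{prop}

\begin{proof}
Let $\theta\le\min\{\theta_3,64^{-2}\}$. It will be fixed in Step~4.

\emph{Step 1: existence.} The function $R=U-Z$ satisfies
\[ R=\Ss(\cdot,0)(r_1+r_2)+\Ii(\Vv R+\Nn-\Ee), \]
where $\Nn=\mu(F(Z+R)-F(Z))-\Vv R$ and
\[ \Vv R=\frac\mu W\Bigl[\Bigl(1+\frac\alpha2\Bigr)R+\frac\alpha2\frac{Z^2}{|Z|^2}\overline R\Bigr]. \]
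The coefficients of $\Vv$ are bounded by $C$ in $C^m_b$, and~\eqref{app1} gives
\begin{equation}\label{V}
|\Vv R|\le\frac{2\beta}{w-s}|R|\le C\langle y\rangle^{-a}|R| .
\end{equation}
Since $Z$ is bounded and $\alpha<\frac4N$, we have for every $0<\nu\le1$
\[ |\Nn|\le C(|R|^{1+\bar\alpha}+|R|^{1+\alpha})\le C\bigl(\nu^{\bar\alpha}|R|+\nu^{\bar\alpha-\frac4N}|R|^{1+\frac4N}\bigr). \]
On an interval $[0,s_0]$ where $\|R\|_X\le1$, we take $\nu=\|R\|_X$ and find $\|\Nn\|_{X'}\le C\|R\|_X^{1+\bar\alpha}$. We estimate $\|R\|_{L^\infty L^2}$ by~\eqref{str} and Gronwall's inequality, and then apply~\eqref{str} again. This gives
\[ \|R\|_X\le C\ep^{-4}\bigl(\ep^{k_2}+\|R\|_X^{1+\bar\alpha}\bigr). \]
By~\eqref{ints}, a continuity argument and the blowup alternative, $U$ exists on $[0,1-\theta]$ for small $\ep$, and
\begin{equation}\label{RN}
\|R\|_X\le\ep^{k_2-5},\qquad\|\Ii\Nn\|_{L^\infty L^2}\le C\ep^{(1+\bar\alpha)(k_2-5)-2}\le C\ep^{k_1+1}.
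\end{equation}

\emph{Step 2: the rough part.} Let $R_1=\Ss(\cdot,0)r_1$, and let $R_2\in C([0,1-\theta],H^m)$ solve the linear equation
\begin{equation}\label{R2}
\partial_sR_2=i\varrho\Delta_HR_2+\Vv R_2+P\Vv R_1,\qquad R_2(0)=r_2 .
\end{equation}
Then $R_3=R-R_1-R_2$ satisfies $R_3=\Ii(\Vv R_3+(1-P)\Vv R_1+\Nn-\Ee)$. By~\eqref{smo}, \eqref{V}, \eqref{RN}, \eqref{app1} and Gronwall's inequality, $\|R_3\|_{L^\infty L^2}\le C\ep^{k_1+1}$. Thus
\begin{equation}\label{rough}
\|R_1+R_3\|_{L^\infty L^2}\le2\ep^{k_1}.
\end{equation}

\emph{Step 3: the smooth part.} We have $\|P\Vv R_1\|_{H^m}\le C\ep^{k_1-4m}=C\ep^{k_2+1}$. Hence
\[ \|R_2\|_{H^m}\le C\ep^{k_2},\qquad\|R_2\|_{L^2}\le C(\eta+\ep)\ep^{k_2}. \]
By Leibniz's rule, \eqref{V} and interpolation,
\[ \|\Vv R_2\|_{\dot H^m}\le\frac{2\beta}{1-s}\|R_2\|_{\dot H^m}+C\|R_2\|_{H^{m-1}}\le\Bigl(\frac{2\beta}{1-s}+1\Bigr)\|R_2\|_{\dot H^m}+C\|R_2\|_{L^2}. \]
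Since $\Ss$ preserves the $\dot H^m$ norm, Gronwall's inequality gives
\begin{equation}\label{sm1}
\|R_2(1-\theta)\|_{\dot H^m}\le\bigl(3\theta^{-2\beta}+C_1(\eta+\ep)\bigr)\ep^{k_2},
\end{equation}
where $C_1>4$ depends on $\theta$, but not on $\eta$ or $\ep$. Next, \eqref{R2} shows that $\|\partial_sR_2-\Vv R_2\|_{L^2}\le C\ep^{k_2+1}$. We integrate this relation in $s$ for fixed $y$, using~\eqref{V} and the fact that $w-s\ge\frac13$ for $|y|\ge1$. After increasing $C_1$, we get
\begin{equation}\label{sm2}
\|R_2(1-\theta)\|_{L^2}\le\bigl(e^{6\beta}\eta+C_1(\eta^2+\ep)\bigr)\ep^{k_2}.
\end{equation}
We choose $\eta=1/C_1$ and require $\ep\le\eta^2$.

Fix $\chi\in C^\infty_c(\R^N)$ equal to $1$ on $B_1$, and let $\Pi$ be the Fourier projection onto $\{|\xi|^m\le5\theta^{-2\beta}\eta^{-2}\}$. Set
\[ \zeta=\chi\,\Pi R_2(1-\theta),\qquad\widetilde R_2=R_2(1-\theta)-\zeta . \]
On $B_1$ we have $\widetilde R_2=(1-\Pi)R_2(1-\theta)$. So~\eqref{sm1} and~\eqref{sm2} imply
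\begin{equation}\label{sm3}
\|\widetilde R_2\|_{\dot H^m}\le C_0\theta^{-2\beta}\ep^{k_2},\quad\|\widetilde R_2\|_{L^2}\le C_0\eta\ep^{k_2},\quad\|\widetilde R_2\|_{L^2(B_1)}\le\eta^2\ep^{k_2}.
\end{equation}
The function $\zeta$ is supported in a fixed ball, and $\|\zeta\|_{C^k}\le C\ep^{k_2}\le Ch^3$ because $\ep^2\le h$. We apply~\eqref{absorb} with $g=\zeta/Z(1-\theta)$. This gives $Z(1-\theta)+\zeta=\widetilde w^{-\mu}e^{i\widetilde\psi}$, where $(\widetilde w,\widetilde\psi)$ has the form~\eqref{tilde} with a function $\widetilde A$ such that
\begin{equation}\label{At}
\|\widetilde A-A(1-\theta)\|_{C^k}\le Ch^3 .
\end{equation}

\emph{Step 4: rescaling.} For small $\ep$, Lemma~\ref{zoom} applies to $\widetilde A$, and~\eqref{st1} follows from~\eqref{crit}, \eqref{app1} and~\eqref{At}. In particular, $\theta'\ge\frac\theta2$, the map $\Xi$ has Lipschitz constant at most $2\sqrt\theta$, and $\Xi(B_1)\subset B_{1/2}$. The operator $\mathcal Tg=(\theta')^\mu e^{-i\widetilde\psi(y_*)}g\circ\Xi$ maps $\widetilde w^{-\mu}e^{i\widetilde\psi}$ to $(w')^{-\mu}e^{i\psi'}$. It satisfies
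\[ \|\mathcal Tg\|_{L^2}\le2\theta^d\|g\|_{L^2},\qquad\|\mathcal Tg\|_{\dot H^m}\le2\theta^{d+\frac m2}\|g\|_{\dot H^m}, \]
and the first bound also holds with $L^2(B_1)$ on both sides. Let $r_1'=\mathcal T(R_1+R_3)(1-\theta)$ and $r_2'=\mathcal T\widetilde R_2$. Since $m\ge4\beta$, \eqref{rough} and~\eqref{sm3} give $[r_1',r_2']_\ep\le C_0\theta^d$. As $C_0$ does not depend on $\theta$, we can fix $\theta$ so that~\eqref{new} holds.

\emph{Step 5: the new profile.} By~\eqref{prime}, $E_1'\le16\sqrt\theta(E_1+Ch^{9/10})$. Since $\psi_H$ and $\psi_{H'}$ are $O(h)$ in $C^k(B_1)$, we also have $E_2'\le2\sqrt\theta E_2+Ch^{9/10}$. This proves~\eqref{st2}.

Assume~\eqref{C1}. By~\eqref{app2} and~\eqref{At},
\[ \widetilde\psi=\Psi_0(1-\theta)+(\psi-\psi_H)+O(h^{\frac75})\quad\text{in }C^k(B_{1/2}). \]
By~\eqref{W0}, $\Psi_0(1-\theta,\sqrt\theta y)-\psi_H(y)$ is constant. The coefficients of the affine map $\Xi(y)-\sqrt\theta y$ are $O(h)$, and $H'-H=O(h^2)$. Hence $\Psi_0(1-\theta)\circ\Xi-\psi_{H'}$ is constant up to $O(h^2)$ in $C^k(B_1)$, and~\eqref{st3} follows.

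Finally, assume~\eqref{C2}. By~\eqref{At}, the bounds~\eqref{app3} hold for $\widetilde A_1$. Thus $|y_*|\le|\nabla\widetilde w(0)|\le C\delta h$, and $|\nabla^3\widetilde w|\le Ch^{1/2}$ on $B_{1/2}$. It follows that $M=\frac12\nabla^2\widetilde w(0)+O(\delta h^{3/2})$, and~\eqref{app3} gives~\eqref{st4}.
\end{proof}

\section{Blowup and asymptotics for~\eqref{NLS2}}\label{sASY}

From now on, $\theta$ and $\eta$ are given by Proposition~\ref{pSTEP}.

\begin{prop}\label{pASY}
There exists $h_*>0$ with the following property. Let $\rho\in C^1([t_0,\infty))$ be positive and nonincreasing, with $|\rho'|\le\omega\rho$. Let $v$ be the solution of~\eqref{NLS2} such that
\begin{equation}\label{init}
v(t_0,x)=\tau_0^{-p}e^{i\vartheta_0}\,(w^{-\mu}e^{i\psi})\Bigl(\frac{L_0(x-x_0)}{\sqrt{\tau_0}}\Bigr),
\end{equation}
where $(w,\psi)\in\Pp_3$, $\tau_0>0$, $\vartheta_0\in\R$, $x_0\in\R^N$ and $L_0$ is an invertible matrix. Suppose that $H_0=\rho(t_0)L_0L_0^{\mathsf T}$ and its largest eigenvalue $h_0$ satisfy
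\begin{equation}\label{init2}
H_0\ge\frac{2h_0}\Lambda I,\qquad h_0\le h_*,\qquad4\omega\tau_0\le|\log h_0| .
\end{equation}
Then $v$ blows up at a time $T\in(t_0,t_0+2\tau_0]$, and there is $x_*\in\R^N$ such that
\begin{equation}\label{asy2}
\inf_{\vartheta\in\R}\frac{\|v(t)-e^{i\vartheta}\mathcal W(t)\|_{L^2}}{\|\mathcal W(t)\|_{L^2}}\longrightarrow0,\qquad\mathcal W=\Bigl(T-t+\frac{\hh(T-t)}{\rho(T)}|x-x_*|^2\Bigr)^{-\mu}
\end{equation}
as $t\uparrow T$. In addition, there are sequences $t_j\uparrow T$ and $D_j\to\infty$ with the following property. If $j$ is large and $\widetilde v$ solves~\eqref{NLS2} with $\|\widetilde v(t_j)-v(t_j)\|_{L^2}\le D_j$, then $\widetilde v$ blows up in finite time and satisfies~\eqref{asy2}, with its own $T$ and $x_*$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{pSTEP} repeatedly. At step $j$ we write
\[ v(t_j+\tau_js,x)=\tau_j^{-p}e^{i\vartheta_j}U_j\Bigl(s,\frac{L_j(x-x_j)}{\sqrt{\tau_j}}\Bigr). \]
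Then $U_j$ solves~\eqref{NLS3} with $H_j=\rho(t_j)L_jL_j^{\mathsf T}$ and $\varrho_j(s)=\rho(t_j+\tau_js)/\rho(t_j)\ge1-\omega\tau_j$. If the proposition applies, we set
\[ t_{j+1}=t_j+(1-\theta)\tau_j,\quad\tau_{j+1}=\theta'\tau_j,\quad L_{j+1}=M^{\frac12}L_j,\quad x_{j+1}=x_j+\sqrt{\tau_j}L_j^{-1}y_* , \]
and we choose $\vartheta_{j+1}$ so that $U_{j+1}(0)$ is the function in~\eqref{new}. Note that $H_{j+1}=H'$, $\tau_j\le2^{-j}\tau_0$ and $t_j+\tau_j\le t_0+2\tau_0$. We denote by $h_j$ the largest eigenvalue of $H_j$.

\emph{Step 1: the first iterations.} Let $J=\lfloor h_0^{-1/2}\rfloor$. For $j\le3J$ we take $\ep=2h_0$. By~\eqref{init2}, $\rho(t)\ge h_0^{1/2}\rho(t_0)$ on $[t_0,t_0+2\tau_0]$. By~\eqref{st1}, each step changes the extreme eigenvalues of $L_jL_j^{\mathsf T}$ by factors $1+O(h_0)$. So $3J$ steps change them by factors $1+O(h_0^{1/2})$. If $h_*$ is small, it follows by induction that
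\[ H_j\ge\frac{h_j}\Lambda I,\qquad\tfrac12h_0^{\frac32}\le h_j\varrho_j\le h_j\le2h_0\qquad(j\le3J). \]
In particular, \eqref{A} holds at each of these steps.

For $J\le j\le3J$ we have $\omega\tau_j\le2^{-j}|\log h_0|\le h_j^3$, and $h_j$ varies by at most a factor $2$. Since $E_1,E_2\le C_0$, \eqref{st2} gives $E_1,E_2\le C_04^{-J}+Ch_j^{9/10}$ for $2J\le j\le3J$. Thus~\eqref{C1} holds for these $j$. Then~\eqref{st3} gives $E_2\le4^{-J}+Ch_j^{7/5}$ at $j=3J$. We conclude that, for $j=3J$,
\begin{equation}\label{ind}
\begin{gathered}
H_j\ge\frac{h_j}\Lambda I,\quad h_j\le2h_0,\quad\omega\tau_j\le h_j^3,\quad E_1\le h_j^{\frac12},\quad E_2\le h_j^{\frac54},\\
[r_1,r_2]_{\ep_j}\le1,\quad\text{where }\ep_j=\min\{2h_0,h_j^{3/5}\}.
\end{gathered}
\end{equation}
(Note that $\ep_{3J}=2h_0$.)

\emph{Step 2: propagation of~\eqref{ind}.} Suppose that~\eqref{ind} holds at step $j$. Then~\eqref{A} holds with $\ep=\ep_j$, and so does~\eqref{C2}. Let $\ell=|\log\theta|$. By~\eqref{st4},
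\[ H_{j+1}=H_j-\ell H_j\Gamma(H_j)+O\bigl((\gamma+h_j)h_j^{\frac94}\bigr). \]
Let $h_j=h_{j,1}\ge\dots\ge h_{j,N}$ be the eigenvalues of $H_j$. The function $z\mapsto z-\ell z^2(c_0\gamma+c_1\tr H_j+c_2z)$ is increasing on $[0,h_j]$. So Weyl's inequality gives
\[ h_{j+1,\nu}=h_{j,\nu}-\ell h_{j,\nu}^2(c_0\gamma+c_1\tr H_j+c_2h_{j,\nu})+O\bigl((\gamma+h_j)h_j^{\frac94}\bigr). \]
Since $\gamma\ge0$, the factor $c_0\gamma+c_1\tr H_j+c_2h_{j,\nu}$ is positive and comparable to $\gamma+h_j$. Hence
\begin{equation}\label{inv}
\frac1{h_{j+1,\nu}}-\frac1{h_{j,\nu}}=\ell\,(c_0\gamma+c_1\tr H_j+c_2h_{j,\nu})\bigl(1+O(h_j^{\frac14})\bigr).
\end{equation}
In particular, $(1-Ch_j)h_j\le h_{j+1}\le h_j$ and
\begin{equation}\label{iso}
0<\frac1{h_{j+1,N}}-\frac1{h_{j,N}}\le(1+Ch_j^{\frac14})\Bigl(\frac1{h_{j+1}}-\frac1{h_j}\Bigr).
\end{equation}
As $\Lambda\ge2$, the inequality $1/h_{j,N}\le\Lambda/h_j$ is preserved. The bounds on $\omega\tau_j$, $E_1$ and $E_2$ are preserved by~\eqref{st1}--\eqref{st3}. Since $\ep_{j+1}\ge(1-Ch_j)\ep_j$, \eqref{new} gives
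\begin{equation}\label{half}
[r_1',r_2']_{\ep_{j+1}}\le\tfrac12 .
\end{equation}
Thus~\eqref{ind} holds for all $j\ge3J$, and $v$ exists up to $T=\lim t_j$.

\emph{Step 3: asymptotics.} By~\eqref{inv}, $1/h_{j+1}-1/h_j\ge ch_j$ with $c>0$, so $h_j\to0$. Summing~\eqref{iso}, we see that $h_{j,N}/h_j\to1$. Returning to~\eqref{inv}, we obtain
\[ h_j^{-1}\sim c_0\gamma\,\ell j\quad\text{if }\gamma>0,\qquad h_j^{-2}\sim2(Nc_1+c_2)\,\ell j\quad\text{if }\gamma=0 . \]
By~\eqref{st1}, $\tau_{j+1}/\tau_j\to\theta$. Hence $|\log\tau_j|\sim\ell j$ and $T-t_j\sim\tau_j$. In view of~\eqref{hh} and~\eqref{Gam}, this means that $h_j\sim\hh(\tau_j)$, so that
\[ L_j^{\mathsf T}L_j=\frac{\hh(\tau_j)}{\rho(T)}(I+o(1)). \]
Moreover, $|x_{j+1}-x_j|=O(\sqrt{\tau_jh_j})$ by~\eqref{st1}. So $x_j$ has a limit $x_*$, and $L_j(x_*-x_j)/\sqrt{\tau_j}\to0$. Consequently $\tau_j^\mu\mathcal W$, written in the variables $(s,y)$ of step $j$, converges to $W_0^{-\mu}$ in $L^2$, uniformly for $0\le s\le1-\theta$.

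Let $(w_j,\psi_j)$ be the profile at step $j$. By~\eqref{ind}, $(w_j,\psi_j)\to(1+|y|^2,0)$ uniformly on $B_1$. If this convergence holds on $B_r$ with $r\ge1$, then~\eqref{tilde} and~\eqref{prime} show that it holds on $B_{2r}$. It is therefore locally uniform on $\R^N$. The approximate solutions satisfy $|Z_j|\le C\langle y\rangle^{-ap}$ and $\|U_j-Z_j\|_{L^2}\le\ep_j$. So $U_j\to W_0^{-\mu}$ in $L^2$, uniformly in $s$. This proves~\eqref{asy2}. As $\|\mathcal W(t)\|_{L^2}\to\infty$, the solution blows up at $T$.

\emph{Step 4: stability.} For $j>3J$, let
\[ D_j=\tfrac12\ep_j^{k_1}\tau_j^{-d}|\det L_j|^{-\frac12}. \]
Then $D_j\to\infty$, because $\tau_j\le2^{-j}\tau_0$, $L_j\to0$, and $\ep_j$ decays like a power of $j$. If $\|\widetilde v(t_j)-v(t_j)\|_{L^2}\le D_j$, then the rescaled difference has $L^2$ norm at most $\frac12\ep_j^{k_1}$. We add it to $r_1$. By~\eqref{half}, $\widetilde v$ satisfies~\eqref{ind} at step $j$, and Steps~2 and~3 apply to it.
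\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{sFIN}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
Fix $a$ as in~\eqref{aa} and $\Lambda=2$. Given $\tau>0$, let $z$ be the solution of~\eqref{NLS} with initial value
\[ z_0(x)=\tau^{-p}\Bigl(1+\frac{h_*|x|^2}\tau\Bigr)^{-\mu}. \]
Proposition~\ref{pASY} applies to $z$ with $\rho\equiv1$, $\omega=0$, $t_0=0$ and $(w,\psi)=(1+|y|^2,0)$. Let $t_j$, $D_j$ and $T$ be the corresponding quantities. By continuous dependence, $z_0\in\Oo$. Since $\alpha<\frac4N$, we have $z_0\in H^\sigma$ and $\|z_0\|_{H^\sigma}\to0$ as $\tau\to\infty$.

Let $u_0\in H^\sigma$ give a global solution $u$. We claim that $u_0+z_0(\cdot-x_1)\in\Oo$ if $|x_1|$ is large. Fix a large $j$ such that $D_j\ge2+\sup_{[0,T]}\|u\|_{L^2}$. Let $z^1=z(\cdot,\cdot-x_1)$, and let $u^1$ be the solution with initial value $u_0+z^1(0)$. Let $r=\alpha+2$, and let $(\bar q,r)$ be the corresponding admissible pair. On any time interval $\mathcal J$,
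\begin{equation}\label{hol}
\||f|^\alpha g\|_{L^{\bar q'}L^{r'}}\le|\mathcal J|^{1-\frac{N\alpha}4}\|f\|_{L^{\bar q}L^r}^\alpha\|g\|_{L^{\bar q}L^r}.
\end{equation}
The function $e=F(u+z^1)-F(u)-F(z^1)$ satisfies $|e|\le C(|u|^\alpha|z^1|+|z^1|^\alpha|u|)$. We approximate $u$ and $z$ in $L^{\bar q}((0,t_j),L^r)$ by compactly supported functions. Then~\eqref{hol} shows that $e\to0$ in $L^{\bar q'}((0,t_j),L^{r'})$ as $|x_1|\to\infty$.

Let $f=u^1-u-z^1$, so that $f(0)=0$. Split $[0,t_j]$ into finitely many short intervals, chosen independently of $x_1$. On such an interval $[t',t'']$, as long as $\|f\|_{L^{\bar q}L^r}\le1$, Strichartz's estimates and~\eqref{hol} give
\[ \|f\|_{L^\infty L^2}+\|f\|_{L^{\bar q}L^r}\le C\bigl(\|f(t')\|_{L^2}+\|e\|_{L^{\bar q'}L^{r'}}\bigr). \]
Hence, for large $|x_1|$, $u^1$ exists on $[0,t_j]$ and $\|f(t_j)\|_{L^2}\le1$. Thus $\|u^1(t_j)-z^1(t_j)\|_{L^2}\le D_j-1$. The claim now follows from Proposition~\ref{pASY}, translation invariance and continuous dependence.

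Since $\tau$ is arbitrary, $u_0$ lies in the closure of $\Oo\cap H^\sigma$. So the initial values of global solutions belong to the boundary of this open subset of $H^\sigma$. The boundary of an open set is closed and nowhere dense, which completes the proof.
\end{proof}

For Theorem~\ref{T2}, we must bring the solution into the form~\eqref{init}. We use the following facts, proved in~\cite[Propositions~1 and~2]{CN1} and recalled in~\cite[Sections~2 and~3]{CN2}. Given $n$ as in~\eqref{v1} and any $k$, there is a Banach space $\Xx\hookrightarrow L^2$ with the following properties.
\begin{enumerate}[{\rm(a)}]
\item For some $k'$,
\[ C^{-1}\max_{l\le k}\|\langle x\rangle^n\nabla^lv\|_{L^\infty}\le\|v\|_\Xx\le C\max_{l\le k'}\|\langle x\rangle^{n+l}\nabla^lv\|_{L^\infty}. \]
\item $(e^{it\Delta})_{t\in\R}$ is a strongly continuous group on $\Xx$.
\item For every $c>0$, $F$ is Lipschitz from each bounded subset of $\{v\in\Xx;\ \langle x\rangle^n|v|\ge c\}$ to $\Xx$.
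\end{enumerate}
Property~(a) is read off the definition of $\Xx$ in~\cite{CN2}, with the regularity index taken large.

\begin{prop}\label{pENT}
Let $v_0$ satisfy~\eqref{v1}, \eqref{v2} and $\|v_0\|_{L^\infty}=1$, and let $\theta_0>0$. There is $\iota_0>0$ with the following property. Let $\rho\in C^1([0,\infty))$ be positive and nonincreasing, with
\begin{equation}\label{rho}
\int_0^1\rho\le\iota_0,\qquad\omega:=\sup_{t\ge3/4}\frac{|\rho'|}\rho\le2\,|\log\rho(\tfrac34)| .
\end{equation}
Then the solution $v$ of~\eqref{NLS2} with $v(0)=v_0$ blows up at a time $T$ with $|T-1|\le3\theta_0$, and it satisfies~\eqref{asy2} and the last assertion of Proposition~$\ref{pASY}$.
\end{prop}

\begin{proof}
Let $\bar x$ be the maximum point of $|v_0|$, and let $L$ be the positive square root of $\frac12\nabla^2(|v_0|^{-\alpha})(\bar x)$. Since $n\alpha>\max\{\frac12,\frac{N\alpha}2\}$, we can choose $a\le n\alpha$ in~\eqref{aa}. We take $\Lambda$ equal to four times the condition number of $L^2$. As $v_0$ does not vanish, we can write
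\[ v_0(x)=e^{i\vartheta}(w^{-\mu}e^{i\psi})(L(x-\bar x)), \]
and $(w,\psi)\in\Pp_K$ for some $K$, by~\eqref{v1} and~\eqref{v2}. We may assume that $\theta_0\le\min\{\theta_K,\frac1{32}\}$. Set $t_0=1-\theta_0$.

The function $V(t,x)=e^{i\vartheta}((w-t)^{-\mu}e^{i\psi})(L(x-\bar x))$ solves $V_t=\mu F(V)$. By~\eqref{v1} and~(a), it belongs to $C([0,t_0],\Xx)$, and $\langle x\rangle^n|V|$ is bounded from below. By~(a) and~(c), $F$ is Lipschitz on a neighborhood in $\Xx$ of the compact set $V([0,t_0])$. In particular, \eqref{NLS2} is locally solvable in this neighborhood, and its solution there coincides with the $L^2$ solution. Let $\Ss_0(t,t')=\exp(i(\int_{t'}^t\rho)\Delta)$. Then
\begin{align*}
v(t)-V(t)={}&(\Ss_0(t,0)-1)v_0+\mu\int_0^t(\Ss_0(t,t')-1)F(V(t'))\,dt'\\
&+\mu\int_0^t\Ss_0(t,t')\bigl(F(v(t'))-F(V(t'))\bigr)\,dt' .
\end{align*}
By~(b) and compactness, the first two terms tend to $0$ in $\Xx$ as $\iota_0\to0$, uniformly in $t\le t_0$ and in $\rho$. By Gronwall's inequality, $v$ exists on $[0,t_0]$ and $\|v(t_0)-V(t_0)\|_\Xx\to0$. Hence $v(t_0)/V(t_0)\to1$ in $C^k_b$.

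By~\eqref{absorb}, it follows that $v(t_0,x)=e^{i\vartheta}(\widetilde w^{-\mu}e^{i\widetilde\psi})(L(x-\bar x))$, where $(\widetilde w,\widetilde\psi)$ has the form~\eqref{tilde} with $\theta_0$ in place of $\theta$, and $\|A\|_{C^k}\to0$. For small $\iota_0$, Lemma~\ref{zoom} shows that $v(t_0)$ has the form~\eqref{init}, with $\tau_0\le2\theta_0$ and $L_0=M^{1/2}L$, where $M\to I$. The first condition in~\eqref{init2} holds by the choice of $\Lambda$. Since $h_0\le C\rho(\frac34)\le2C\iota_0$, so does the second. Finally, $|\log\rho(\frac34)|\le2|\log h_0|$ for small $\iota_0$, so that $4\omega\tau_0\le32\theta_0|\log h_0|\le|\log h_0|$. We conclude by Proposition~\ref{pASY}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
Changing $\kappa$, we may assume that $\|v_0\|_{L^\infty}=1$. For $b\ge0$, define $\varsigma$ and $\rho$ by
\[ \varsigma(t)=\kappa^\alpha\int_0^t(1+bt')^{-\frac{N\alpha}2}dt',\qquad\rho(\varsigma(t))=\kappa^{-\alpha}(1+bt)^{\frac{N\alpha}2-2}. \]
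In both cases (i) and (ii), $\varsigma$ maps $[0,\infty)$ onto itself and $\rho$ is nonincreasing. The pseudo-conformal transformation
\begin{equation}\label{pc}
u(t,x)=\kappa(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}\,v\Bigl(\varsigma(t),\frac x{1+bt}\Bigr)
\end{equation}
turns~\eqref{NLS} into~\eqref{NLS2} with $v(0)=v_0$.

We verify~\eqref{rho}. If $b=0$, then $\rho\equiv\kappa^{-\alpha}$, and~\eqref{rho} holds for large $\kappa$. If $b>0$, then $\int_0^\infty\rho=\frac1b$, so that $\rho(\frac34)\le\frac2b$. For $\alpha<\frac2N$ we set $c=1-\frac{N\alpha}2$ and find
\[ \rho(t)=\kappa^{-\alpha}(1+cb\kappa^{-\alpha}t)^{-1-\frac1c},\qquad\omega\le\tfrac43\bigl(1+\tfrac1c\bigr). \]
For $\alpha=\frac2N$ we find
\[ \omega=b\kappa^{-\alpha},\qquad\rho(t)=b^{-1}\omega e^{-\omega t},\qquad\rho(\tfrac34)\le4b^{-1}e^{-\frac\omega2}. \]
In both cases, \eqref{rho} holds for large $b$, uniformly in $\kappa$.

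By Proposition~\ref{pENT}, $v$ blows up at a time $T_v$ with $|T_v-1|\le3\theta_0$. So $u$ blows up at the time $T$ given by $\varsigma(T)=T_v$. Since $\theta_0$ is arbitrary, \eqref{life} follows. By continuous dependence, \eqref{asy2} also holds for all the solutions of~\eqref{NLS2} whose initial value is close to $v_0$ in $L^2$.

It remains to check that~\eqref{asy2} for $v$ implies~\eqref{asy} for $u$. Let $c'=\varsigma'(T)$. As $t\uparrow T$,
\[ T_v-\varsigma(t)\sim c'(T-t),\qquad\frac1{\rho(T_v)(1+bt)^2}\to c',\qquad\kappa(1+bt)^{-\frac N2}\to(c')^p, \]
and $\hh(T_v-\varsigma(t))\sim\hh(T-t)$. The profile is concentrated at the length $((T-t)/\hh(T-t))^{1/2}$, which tends to $0$ and is much larger than $T-t$. By dominated convergence, we may therefore replace its center $(1+bt)x_*$ by $(1+bT)x_*$, and the quadratic phase in~\eqref{pc} by its value at this point. This gives~\eqref{asy}, and so $u_0\in\Oo$.
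\end{proof}

\end{document}
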